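\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\Fl}{{\mathcal F\ell}}
\newcommand{\PI}{{\mathcal P}_I}
\newcommand{\fPI}{{}^f{\mathcal P}_I}
\newcommand{\fPfI}{{}^f{\mathcal P}^f_I}
\newcommand{\fPhi}{{}^f\Phi}
\newcommand{\fPhif}{{}^f\Phi^f}
\newcommand{\fW}{{}^fW}
\newcommand{\fWf}{{}^fW^f}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Nt}{{\tilde{\mathcal N}}}
\newcommand{\LG}{{\check G}}
\newcommand{\LB}{{\check B}}
\newcommand{\LT}{{\check T}}
\newcommand{\Ln}{{\check{\mathfrak n}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Up}{\Upsilon}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
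\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\title[Affine flags and the nilpotent cone: a short proof]
{A short proof of the Langlands dual description of coherent sheaves
on the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{B} Bezrukavnikov identified the derived category of equivariant
coherent sheaves on the nilpotent cone with the derived category of a quotient
of the category of perverse sheaves on the dual affine flag variety, starting
from the analogous equivalence of \cite{AB} for the Springer resolution. We
give a simpler deduction. The arguments with tilting objects, costandard
resolutions and generators of the coherent derived category are replaced by a
dimension count and an Euler characteristic. The description of the resulting
$t$-structure follows in a few lines.
\end{abstract}

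\maketitle
\tableofcontents

\section{Statements}

\subsection{Notations and set-up}
Our conventions are those of \cite{AB} and \cite{B}. Let $G$ be a simple group
over an algebraically closed field,\footnote{The ground field enters only
through (A)--(C) below; in \cite{AB} it is the algebraic closure of a finite
field. Fact (C), which involves the Artin--Schreier sheaf, serves only to prove
\eqref{van}. That is a statement about $\PI$ and the objects $\Z(V)$, so it
passes to other ground fields, together with $\fPhi$ itself, by the usual
specialization procedure \cite[\S6.1]{BBD}.} let $\Fl$ be its affine flag
variety, and let $\LG$ be the dual group over $\overline{\mathbb Q}_l$. Write
$W=W_f\ltimes\Lambda$ for the extended affine Weyl group and
$\Lambda^+\subset\Lambda$ for the dominant weights of $\LG$. The subsets $\fW$
and $\fWf$ of $W$ consist of the elements $w$ which are shortest in $W_fw$,
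respectively in $W_fwW_f$. Thus $w\notin\fWf$ exactly when $ws<w$ or $sw<w$ for
some simple reflection $s\in W_f$.

The category $\PI$ of Iwahori equivariant $l$-adic perverse sheaves on $\Fl$
has irreducible, standard and costandard objects $L_w$, $j_{w!}$, $j_{w*}$,
$w\in W$. Convolution is denoted by $*$. For a simple reflection $s$, let
$\pi_s$ be the $\mathbb P^1$-fibration of $\Fl$ over the corresponding partial
affine flag variety; then $X*L_s\cong\pi_s^*\pi_{s!}X[1]$. For a set $S$ of
objects of an abelian or triangulated category, $\langle S\rangle$ is its
closure under extensions. We consider the Serre quotients
$$\fPI=\PI/\langle L_w\mid w\notin\fW\rangle,\qquad
\fPfI=\PI/\langle L_w\mid w\notin\fWf\rangle$$
and the projection $pr_{ff}:D^b(\fPI)\to D^b(\fPfI)$. An object and its image
in a quotient category have the same name.

Let $p:\Nt=\LG\times^{\LB}\Ln\to\N$ be the Springer resolution of the nilpotent
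cone of $\LG$. Here $\LB\supset\LT$ is the negative Borel subgroup and $\Ln$ is
the nilradical of its Lie algebra. A character $\lambda$ of $\LB$ gives a line
bundle $\cO(\lambda)$ on $\Nt$. The functors $p_*$, $p^*$ are derived, and we
put
$$D^\LG(-)=D^b(Coh^\LG(-)),\qquad A_\lambda=p_*\cO(\lambda).$$
The symbols $D^{\leq n}$, $D^{\geq n}$ refer to the tautological $t$-structure
of the derived category at hand, and $\Hom^i(X,Y)=\Hom(X,Y[i])$.

\subsection{Known results used below}
The first three facts describe the equivalence which appears in the statement
of the theorem. The other two are standard.

\begin{itemize}
\item[(A)] The central sheaves $\Z(V)\in\PI$, $V\in Rep(\LG)$, satisfy
$\Z(V)*X\cong X*\Z(V)$ for $X\in\PI$ \cite[Theorem 1]{G}.

\item[(B)] There is a triangulated equivalence
$\fPhi:D^\LG(\Nt)\iso D^b(\fPI)$ \cite[Theorem 1]{AB}. By construction it takes
$V\otimes\cO$ to $\Z(V)$, and $\cO(\lambda)$ to the Wakimoto sheaf $J_\lambda$.
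One has $J_\lambda=j_{\lambda*}$ for $\lambda\in\Lambda^+$ and
$J_\lambda=j_{\lambda!}$ for $\lambda\in-\Lambda^+$.

\item[(C)] There is a perverse sheaf $\Delta_e$ on $\Fl$ such that
$\Delta_e*L_w=0$ for $w\notin\fW$, and
$$\Ext^i_{\fPI}(X,Y)\cong\Hom^i_{D(\Fl)}(\Delta_e*X,\Delta_e*Y)$$
for $X,Y\in\PI$, where $D(\Fl)$ is the constructible derived category
\cite[Theorem 2 and Lemma 1]{AB}.

\item[(D)] One has $p_*\cO_\Nt=\cO_\N$ \cite{H}, and
$\dim(\Nt\times_\N\Nt)=\dim\Nt=\dim\N$ \cite[\S3.3]{CG}.

\item[(E)] For a Serre subcategory $\mathcal B$ of an abelian category
$\mathcal A$, the category $D^b(\mathcal A/\mathcal B)$ is the Verdier quotient
of $D^b(\mathcal A)$ by the complexes with cohomology in $\mathcal B$
\cite[Theorem 3.2]{M}. A Verdier quotient functor is bijective on $\Hom(X,Y)$
if $X$ is left orthogonal to its kernel \cite[II.2.3.3]{V}. Idempotents split
in the bounded derived category of an abelian category \cite[\S2]{BS}.
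\end{itemize}

\subsection{The equivalence for the nilpotent cone}
Our goal is the following result, which is Theorem 1 of \cite{B}.

\begin{Thm}\label{main}
There is a triangulated equivalence $\fPhif:D^\LG(\N)\iso D^b(\fPfI)$
satisfying
$$pr_{ff}\circ\fPhi\cong\fPhif\circ p_*.$$
\end{Thm}

\begin{Rem}
As in \cite{B}, we begin by showing that $p_*\circ(\fPhi)^{-1}$ descends to a
functor $\Up$ on $D^b(\fPfI)$. This step (Lemma \ref{kill}) and the first
paragraph of the proof of Lemma \ref{gen} follow Lemmas 1 and 3(a) of \cite{B}.
Both take a few lines and are proved in full below.

The substance of the theorem is that $\Up$ is an equivalence, and here the
proofs differ. For full faithfulness, \cite{B} uses the tilting property of
central sheaves \cite[Theorem 7]{AB} to resolve every object with a costandard
filtration by central sheaves, and then runs an effaceability argument. For
essential surjectivity it quotes the generation theorem \cite[Lemma 7]{B2}. We
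use none of these: the tilting property plays no part once (B) and (C) are
known, and generation of $D^\LG(\N)$ by the $A_\lambda$ becomes a consequence.
Instead we observe that $\Up(K)\in D^{<0}$ forces $K\in D^{<0}$ (Lemma
\ref{key}). It is then enough to take free resolutions on the affine variety
$\N$, where they always exist.
\end{Rem}

\begin{Rem}
The ingredients have precedents. Lemma \ref{A}(a) also follows from the
perversity of $A_\lambda$ \cite[Lemma 9]{B2}, and Lemma \ref{A}(b) is a form of
Kostant's multiplicity formula. It is known that $p_*$ is exact for the exotic
and perverse coherent $t$-structures, constructed from (quasi-)exceptional
sets; see \cite{B3} and \cite[\S1.4]{Ac}. Truncation arguments showing that a
direct image is a Verdier quotient functor were given for fibers of dimension
at most one in \cite[Theorem 2.14]{BKS}, and for fibers of dimension at most
two by Shen and Sun \cite{SS}, who deduce this from a $t$-exactness statement.
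The splitting in \S\ref{surj} is a well-known argument from the theory of
rational singularities. Our contribution is to obtain Theorem \ref{main} from
Lemma \ref{key}, and to prove that lemma without constructing any new
$t$-structure. For related equivalences see \cite{CD} and \cite[\S11]{ALWY}.
\end{Rem}

\subsection{The $t$-structure}
Let $\sigma=R\mathcal Hom(-,\cO_\N)$. The perverse coherent $t$-structure on
$D^\LG(\N)$ with perversity $O\mapsto\frac12\codim O$ is given by
$${}^pD^{\leq0}=\{\F\mid\codim\supp H^b(\F)\geq2b\ \text{ for all }b\},
\qquad{}^pD^{\geq0}=\sigma({}^pD^{\leq0});$$
see \cite{ArB}. It is not used in the proof of Theorem \ref{main}. That proof
also yields Theorem 2 of \cite{B}:

\begin{Thm}\label{tstr}
The equivalence $\fPhif$ carries the perverse coherent $t$-structure to the
tautological $t$-structure of $D^b(\fPfI)$.
\end{Thm}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

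\begin{Lem}\label{kill}
The functor $p_*\circ(\fPhi)^{-1}$ annihilates $L_w$ for
$w\in\fW\setminus\fWf$.
\end{Lem}

\begin{proof}
Since $\N$ is affine and $\LG$ is reductive, an object $\F\in D^\LG(\N)$
vanishes as soon as $\Hom^\bullet(V\otimes\cO,\F)=0$ for all $V\in Rep(\LG)$.
By adjunction and (B), it suffices to show that
\begin{equation}\label{van}
\Ext^\bullet_{\fPI}(\Z(V),L_w)=0.
\end{equation}
Choose a simple reflection $s\in W_f$ with $ws<w$. Then $L_w$ is a pull-back
under $\pi_s$, so $\Delta_e*L_w\cong\pi_s^!Y$ for some $Y$. Put
$X=\Delta_e*\Z(V)$. By (A) and (C) we have
$X*L_s\cong\Delta_e*L_s*\Z(V)=0$, so $\pi_{s!}X=0$. By (C), the space in
\eqref{van} is $\Hom^\bullet(X,\pi_s^!Y)=\Hom^\bullet(\pi_{s!}X,Y)=0$.
\end{proof}

\subsubsection{}
Set $q=pr_{ff}\circ\fPhi$. By (E) this is a Verdier quotient functor, and by
Lemma \ref{kill} its kernel is annihilated by $p_*$. We obtain a triangulated
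functor
$$\Up:D^b(\fPfI)\to D^\LG(\N),\qquad\Up\circ q\cong p_*,\qquad
\Up(J_\lambda)\cong A_\lambda.$$
We will show that $\Up$ is an equivalence; its inverse is then the required
$\fPhif$.

\begin{Lem}\label{gen}
In $D^b(\fPfI)$ we have
$$D^{\leq0}=\langle J_\lambda[i]\mid\lambda\in-\Lambda^+,\ i\geq0\rangle,
\qquad
D^{\geq0}=\langle J_\lambda[i]\mid\lambda\in\Lambda^+,\ i\leq0\rangle.$$
In particular, $\Up(D^{\geq0})\subset D^{\geq0}$.
\end{Lem}

\begin{proof}
Let $s\in W_f$ be a simple reflection. Convolving $j_{w!}$ with the exact
sequence $0\to L_e\to j_{s!}\to L_s\to0$ gives an exact triangle
$$j_{w!}\to j_{ws!}\to j_{w!}*L_s\quad\text{if }ws>w,\qquad
j_{w!}\to j_{sw!}\to L_s*j_{w!}\quad\text{if }sw>w.$$
In the first case the third term is a pull-back under $\pi_s$; in the second it
is equivariant for the minimal parahoric subgroup attached to $s$. So every
constituent $L_x$ of its perverse cohomology has $xs<x$, respectively $sx<x$,
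and is zero in $\fPfI$. Hence the isomorphism class of $j_{w!}$ in $\fPfI$
depends only on $W_fwW_f$. By Verdier duality the same holds for $j_{w*}$.
Every double coset meets both $-\Lambda^+$ and $\Lambda^+$. Thus in $\fPfI$
each $j_{w!}$ is isomorphic to some $J_\lambda$ with $\lambda\in-\Lambda^+$,
and each $j_{w*}$ to some $J_\lambda$ with $\lambda\in\Lambda^+$.

The kernel of $j_{w!}\twoheadrightarrow L_w$ and the cokernel of
$L_w\hookrightarrow j_{w*}$ involve only $L_x$ with $x<w$. By induction on the
length of $w$, the right-hand sides of both equalities contain every $L_w$.
This proves the equalities. The last claim follows because
$A_\lambda\in D^{\geq0}$.
\end{proof}

\subsubsection{}
Next come the dimension count and the Euler characteristic.

\begin{Lem}\label{A}
Let $\lambda,\mu\in\Lambda$ and $V\in Rep(\LG)$.

a) $\Hom^i(A_\lambda,A_\mu)=0$ for $i<0$.

b) The space $\Hom^\bullet(V\otimes\cO,A_\lambda)$ is finite dimensional, and
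its Euler characteristic is the dimension of the weight space $V(\lambda)$.
\end{Lem}

\begin{proof}
a) We may forget equivariance, since $\LG$ is reductive. Let
$\cH^b=H^b(A_\lambda)$ and $S_b=\supp\cH^b$. The fibers of $p$ over $S_b$ have
dimension at least $b$, because $\cH^b$ is a $b$-th direct image. So
$\dim p^{-1}(S_b)+b\leq\dim(\Nt\times_\N\Nt)$, and (D) gives
\begin{equation}\label{codim}
\codim p^{-1}(S_b)\geq b.
\end{equation}
On a smooth variety, $\Ext^j$ from a coherent sheaf to a line bundle vanishes
when $j$ is less than the codimension of the support. The cohomology sheaves of
$p^*\cH^b$ lie in degrees $\leq0$ and are supported on $p^{-1}(S_b)$. Therefore
$$\Hom^i(\cH^b[-b],A_\mu)=\Hom^{b+i}(p^*\cH^b,\cO(\mu))=0\qquad
\text{for }i<0.$$
As $A_\lambda$ is an iterated extension of the $\cH^b[-b]$, this proves (a).

b) The space in question is
$H^\bullet(\LB,\Sym\Ln^*\otimes V^*\otimes\lambda)$. It is computed by the
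Chevalley--Eilenberg complex
$(\bigwedge^\bullet\Ln^*\otimes\Sym\Ln^*\otimes V^*\otimes\lambda)^{\LT}$,
which is finite dimensional. The alternating character of
$\bigwedge^\bullet\Ln^*$ is inverse to the character of $\Sym\Ln^*$, so the
Euler characteristic is $\dim(V^*\otimes\lambda)^{\LT}=\dim V(\lambda)$.
\end{proof}

The following lemma is the main step.

\begin{Lem}\label{key}
If $K\in D^b(\fPfI)$ and $\Up K\in D^{<0}$, then $K\in D^{<0}$.
\end{Lem}

\begin{proof}
Suppose not. Replacing $K$ by $K[n]$ for some $n\geq0$, we may assume that
$K\in D^{\leq0}$ and $M=H^0(K)\neq0$. There is an exact triangle
$K\to M\to K'$ with $K'\in D^{<0}$, and hence an exact sequence
$$\Hom(\Up K',\Up M)\to\Hom(\Up M,\Up M)\to\Hom(\Up K,\Up M).$$
By Lemma \ref{gen}, $\Up K'\in\langle A_\lambda[i]\mid i>0\rangle$ and
$\Up M\in\langle A_\lambda[i]\mid i\leq0\rangle\subset D^{\geq0}$. So the left
term vanishes by Lemma \ref{A}(a), and the right term vanishes because
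$\Up K\in D^{<0}$. Thus $\Up M=0$.

By Lemma \ref{gen} again, we can write
$[M]=\sum_{\lambda\in\Lambda^+}c_\lambda[J_\lambda]$ in the Grothendieck group
of $\fPfI$. This class is nonzero, since all objects of $\fPfI$ have finite
length. Let $\mu$ be minimal in the dominance order among the weights with
$c_\mu\neq0$, and let $V_\mu$ be the irreducible representation with highest
weight $\mu$. By Lemma \ref{A}(b), the Euler characteristic of
$\Hom^\bullet(V_\mu\otimes\cO,\Up M)$ is
$\sum_\lambda c_\lambda\dim V_\mu(\lambda)=c_\mu\neq0$. This contradicts
$\Up M=0$.
\end{proof}

\subsubsection{}
We now prove that $\Up$ is fully faithful. Call a sheaf on $\N$ \emph{free} if
it has the form $V\otimes\cO$, $V\in Rep(\LG)$. For a finite complex $E$ of
free sheaves put $\tilde E=q(p^*E)$. By (D), the unit $E\to p_*p^*E$ is an
isomorphism. Hence $\Up\tilde E\cong E$, and $p_*$ is bijective on
$\Hom(p^*E,\F)$ for all $\F\in D^\LG(\Nt)$. In particular $p^*E$ is left
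orthogonal to $\ker p_*\supset\ker q$, so by (E) the functor $q$ is bijective
on these spaces too. Since $q$ is essentially surjective, we get
\begin{equation}\label{free}
\Up:\Hom(\tilde E,Y)\iso\Hom(E,\Up Y)\qquad\text{for all }Y\in D^b(\fPfI).
\end{equation}

Let $X,Y\in D^b(\fPfI)$ be arbitrary. Shifting both, we may assume that
$Y\in D^{\geq0}$; then $\Up Y\in D^{\geq0}$. Every equivariant coherent sheaf
on $\N$ is a quotient of a free one, so $\Up X$ is represented by a bounded
above complex of free sheaves. Its terms of degree $\geq-1$ form a finite
subcomplex $E$, and the cone of $E\to\Up X$ lies in $D^{\leq-2}$. By
\eqref{free} this arrow is $\Up(f)$ for some $f:\tilde E\to X$. By Lemma
\ref{key} the cone of $f$ also lies in $D^{\leq-2}$. Therefore both horizontal
arrows in the commutative square
$$\begin{CD}
\Hom(X,Y)@>>>\Hom(\tilde E,Y)\\
@V{\Up}VV @VV{\Up}V\\
\Hom(\Up X,\Up Y)@>>>\Hom(E,\Up Y)
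\end{CD}$$
are bijective. The right arrow is bijective by \eqref{free}, hence so is the
left one.

\subsubsection{}\label{surj}
Finally, we show that every $\F\in D^\LG(\N)$ lies in the essential image of
$\Up$. The complex $p^*\F$ is bounded above, and $p_*p^*\F\cong\F$ by (D) and
the projection formula. So we have exact triangles
$$p_*\tau_{<-n}\,p^*\F\to\F\to p_*\tau_{\geq-n}\,p^*\F.$$
Since $p_*$ has finite cohomological dimension and $\F$ is bounded, the first
arrow is zero for large $n$. Then $\F$ is a direct summand of the third term,
which is $\Up(q(\tau_{\geq-n}\,p^*\F))$. The essential image of $\Up$ is closed
under direct summands, because $\Up$ is fully faithful and idempotents split in
$D^b(\fPfI)$ by (E). Hence it contains $\F$, and Theorem \ref{main} is proved.
\qed

\subsection{Proof of Theorem \ref{tstr}}
In the notation of the proof of Lemma \ref{A}(a) we have
$\dim S_b+b\leq\dim p^{-1}(S_b)$, so \eqref{codim} gives $\codim S_b\geq2b$.
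This means that $A_\lambda\in{}^pD^{\leq0}$ for all $\lambda$. The varieties
$\N$ and $\Nt$ are Gorenstein with equivariantly trivial dualizing sheaves, so
Grothendieck duality gives
$A_\lambda\cong\sigma(A_{-\lambda})\in{}^pD^{\geq0}$. Lemma \ref{gen} now shows
that
$$\Up(D^{\leq0})\subset{}^pD^{\leq0},\qquad
\Up(D^{\geq0})\subset{}^pD^{\geq0}.$$
Both inclusions are equalities, since $\Up$ is an equivalence and each half of
a $t$-structure is the orthogonal of a shift of the other. \qed

\end{document}
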